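# Equations for an element of a free group: a short proof of Ascari's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of all of Ascari's main results (Theorems A–I of [1]) on the equations satisfied by an element of a free group over a finitely generated subgroup. The results on languages, algorithms and growth come from one identity, obtained by cutting a walk in a tree at its penultimate visit to its endpoint. The bound on the minimum degree comes from counting Stallings folds, and it becomes explicit: $d_{\min}\le 2L^{8(r+1)}$.

## 1. The theorem

Let $F$ be free on $a_1,\dots,a_n$. Let $H\le F$ have basis $h_1,\dots,h_r$ with $r\ge1$, and let $g\in F$. Let $L$ be the largest length of $h_1,\dots,h_r,g$.

An *equation* is an element of the kernel $\mathfrak I_g$ of the evaluation map $H*\langle x\rangle\to F$, $x\mapsto g$. We write equations in the alphabet $B=\{h_1,\dots,h_r,x\}^{\pm1}$. The *degree* of an equation is the number of letters $x^{\pm1}$ in its cyclic reduction. Only the trivial equation has degree $0$.

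For $d\ge1$, let $\mathfrak I_{g,d}$ be the set of equations of degree $d$. Put $D_g=\{d\ge1:\mathfrak I_{g,d}\neq\emptyset\}$ and $d_{\min}=\min D_g$. Let $\rho_g(M)$ and $\rho_{g,d}(M)$ count the cyclically reduced words of length at most $M$ in $\mathfrak I_g$ and in $\mathfrak I_{g,d}$.

A subset of $H*\langle x\rangle$ is *context-free* if the words over $B$ that represent its elements form a context-free language. A *straight-line program* is an acyclic grammar with one rule per symbol, so it describes a single word. As in [1], running times refer to a RAM with unit-cost arithmetic. The parts below are lettered in the order of the theorems in the introduction of [1].

**Theorem.**

- **(A)** $\mathfrak I_g$ is context-free.
- **(B)** In time $O(r^9L^3)$ one can decide whether $\mathfrak I_g\ne1$ and, if so, find a straight-line program for a nontrivial equation.
- **(C)** Each $\mathfrak I_{g,d}$ is context-free.
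- **(D)** In time $O(r^9L^3d^3)$ one can decide whether $d\in D_g$ and, if so, produce an equation of degree $d$. It can be given as a straight-line program over $B$, or written out in full with its coefficients spelled in the $a_i$.
- **(E)** If $\mathfrak I_g\neq1$, then $\rho_g$ grows exponentially.
- **(F)** For $d\in D_g$, either $\rho_{g,d}$ grows exponentially or $\rho_{g,d}(M)=\Theta(M^k)$ for an integer $k\ge0$. In time $O(r^9L^3d^3)$ one can decide which, and compute $k$.
- **(G)** If $r\ge2$, only finitely many $d\in D_g$ have polynomial growth. One can list them, with their exponents $k$.
- **(H)** If $\mathfrak I_g\ne1$, one can compute $d_{\min}$ in time $O(r^9L^3\log(2rL))$. Writing out an equation of that degree, as in (D), takes a further $O(r^6L^2d_{\min})$.
- **(I)** If $\mathfrak I_g\neq1$, then $d_{\min}\le 2L^{8(r+1)}$.

### Previous results

Rosenmann and Ventura [7] showed how to decide whether $\mathfrak I_g\neq1$. Ascari [2] showed that $d_{\min}$ and $D_g$ are computable.

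The theorem itself is due to Ascari [1], with weaker bounds. His times for (B) and (H) have an extra factor $n$. For (D) he needs time $O(nr^{15}L^3d^6)$ to decide, and $O(nr^{23}L^{11}d^{10})$ to write out an equation. For (F) he obtains an unspecified polynomial time. His bound in (I) is $2K_{r+1}L^{M_{r+1}}$, with unspecified constants. His examples show that the exponent of $L$ must grow at least linearly in $r$.

I know of no proof of the theorem other than that of [1]. It has four substantial ingredients:

1. a grammar for the kernel with eleven families of rules, followed by a second construction that intersects it with a regular language;
2. the theorem of Gawrychowski, Krieger, Rampersad and Shallit [4] on the growth of arbitrary context-free languages;
3. the length bounds obtained by "parallel cancellation" in [2];
4. the bound of Ladra, Silva and Ventura [6] on inverses of automorphisms, which rests on the Outer space geometry of Algom-Kfir and Bestvina [3].

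### What is new

The proof below needs none of these four ingredients. The first is replaced by a single identity (§2), the second by a direct count of parse trees (§4), and the third by a count of their nodes (§3). The fourth is replaced by an elementary count of folds (§6), which also gives the exponent in (I) its correct linear order. We use only the basic facts about Stallings graphs [8], together with heaps and graph search.

Several of the ideas are classical. Cutting walks at return times is standard, and so is indexing grammar symbols by positions in a graph (see [9]). Lemma 2 is Knuth's algorithm [5]. Reading growth from strongly connected components is familiar from [4], and Ascari remarks in [1] that unambiguity should make this step easier. We prove everything we need from these sources.

## 2. One identity

Consider a finite directed graph with $E$ edges. Each edge $e$ has an origin $o(e)$, a terminus $t(e)$, and a label $\lambda(e)$, which is a basis letter of a free group or the inverse of one. Walks follow the directions of the edges. The *value* of a walk is the product of its labels.

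For an edge $e$ and a vertex $q$, let $W(e,q)$ be the set of walks that begin with $e$, end at $q$, have value $\lambda(e)$, and have no nonempty prefix of value $1$.

**Lemma 1.** The walks in $W(e,q)$ of length greater than one are exactly the products
$$u\,v\,f,\qquad u\in W(e,o(e')),\quad v\in W(e',o(f)),$$
where $e',f$ are edges with $t(f)=q$ and $\lambda(f)=\lambda(e')^{-1}\ne\lambda(e)$. This factorization is unique.

*Proof.* Put $a=\lambda(e)$, and trace the labels of the walk in the Cayley tree, starting at $1$. The trace moves to $a$, never returns to $1$, and ends at $a$.

Let $u$ be the part up to the penultimate visit to $a$. The next edge $e'$ moves to a neighbour $ab\ne1$, where $b=\lambda(e')$. The trace then avoids $a$ until its last edge $f$. Since we are in a tree, it must return from $ab$, so $\lambda(f)=b^{-1}$. This gives the factorization.

Conversely, in any such product the trace of $v$ starts at $a$, moves to $ab$, and never revisits $a$. It therefore cannot reach $1$, which is a different neighbour of $a$. So $uvf\in W(e,q)$. Moreover $u$ ends at the penultimate visit to $a$, which proves uniqueness. ∎

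Regard the $W(e,q)$ as the symbols of a grammar with rules
$$W(e,t(e))\to e,\qquad W(e,t(f))\to W(e,o(e'))\;W(e',o(f))\;f, \tag{1}$$
where $\lambda(f)=\lambda(e')^{-1}\neq\lambda(e)$. Ignoring isolated vertices, there are $O(E^2)$ symbols and $O(E^3)$ rules.

A *tree for* a symbol $X$ is either a leaf carrying a rule $X\to e$, or a root carrying a rule $X\to YZf$ with subtrees for $Y$ and $Z$. By Lemma 1 and induction on length, **the walks in $X$ of length $M$ correspond bijectively to the trees for $X$ with $M$ nodes.**

### From equations to walks

Spell the value in $F$ of each letter of $B$ as a reduced word, using $a_1a_1^{-1}$ if the value is $1$. Take a deterministic finite automaton over $B$, and replace each transition by a directed path that spells its letter. Add an edge $e_0$ from a new vertex to the initial state, labelled by a new free generator.

This new label can never cancel. So $W(e_0,q)$ consists of $e_0$ followed by any walk of value $1$ from the initial state to $q$. We obtain a bijection
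$$\{\text{accepted words that are equations}\}\ \longleftrightarrow\ \bigsqcup_{q\text{ accepting}}W(e_0,q). \tag{2}$$
A word of length $\ell$ corresponds to a walk of length between $\ell$ and $2L\ell+1$.

To recover the word from the walk, replace the first edge of each inserted path by the letter of that path, and erase all other edges. The same substitution turns (1) into a grammar for the left side of (2).

We use two automata:

- $\mathcal A$ accepts the nonempty cyclically reduced words. It remembers the first and the latest letter, so it has $O(r^3)$ transitions, and $E=O(r^3L)$.
- $\mathcal A_d$ accepts those with exactly $d$ letters $x^{\pm1}$. It also counts these letters up to $d$, so $E=O(r^3Ld)$.

**Proof of (A) and (C).** For (A), apply (2) to the one-state automaton that accepts all words.

For (C), let $S_0$ be a start symbol for the grammar given by $\mathcal A_d$. Add a new start symbol with rules $S\to S_0\mid bSb^{-1}$ for $b\in B$. Every word now generated represents an element of $\mathfrak I_{g,d}$, and all reduced representatives are generated.

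Any word arises from its reduced form by inserting freely trivial words, and these are generated by $U\to\varepsilon\mid bUb^{-1}U$. So it suffices to replace each terminal $b$ in the earlier rules by $UbU$. ∎

## 3. Finding equations

Give weight $1$ to the first edge of each path that replaces a transition $x^{\pm1}$, and weight $0$ to all other edges. The degree of a cyclically reduced equation is then the weight of its walk.

**Lemma 2.** In time $O(E^3)$ one can find all symbols that have a tree, together with a straight-line program for one tree for each of them. No symbol repeats along a branch of these trees. In time $O(E^3\log E)$ one can also make them trees of minimum weight.

*Proof.* Initially no symbol is *settled*. Call a rule *ready* if its left symbol is unsettled and all its right symbols are settled. While there is a ready rule, choose one, store it, and settle its left symbol. Each stored rule refers only to symbols settled earlier, so the stored rules form the required programs.

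Any tree for an unsettled symbol contains a ready rule: descend from the root through unsettled symbols for as long as possible. Hence every symbol that has a tree is eventually settled.

For minimum weight, always choose a ready rule that, with the trees already stored, gives the least weight $c$. Any tree for its left symbol contains a ready rule. By induction the stored trees have minimum weight, so the subtree at that rule weighs at least $c$. Thus $c$ is the minimum.

Keep for each symbol the list of rules in which it occurs. Each rule is then handled a bounded number of times, using a queue in the first version and a heap in the second. ∎

**Proof of (B), (D) and (H).** Apply Lemma 2 to $\mathcal A$ and $\mathcal A_d$, and use (2). This proves everything except the claims about writing equations out in full.

For these, use the alphabet $\{a_1,\dots,a_n,x\}^{\pm1}$ in place of $B$. Take the Stallings graph of $H$ and attach a loop labelled $x$ at the base point. This folded graph has $O(rL)$ edges. Its valences are $O(r)$, since it has rank $r+1$ and no leaves. Every nontrivial equation has a conjugate that is spelled by a cyclically reduced closed path at the base point. Its degree is the number of letters $x^{\pm1}$ on that path.

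An automaton recognizes such paths of degree $d$ by remembering the first edge, the latest edge and the count. It has $O(r^3Ld)$ transitions, and only the $O(r^2d)$ that read $x^{\pm1}$ need subdividing. So again $E=O(r^3Ld)$. For (H) omit the counter, so that $E=O(r^3L)$.

Suppose Lemma 2 returns a tree for an equation of degree $d$. The accepted word is reduced, so its walk has at most $3d$ pairs of consecutive edges with inverse labels. Indeed each copy of $g^{\pm1}$ contributes at most one pair at each end, and one inside if $g=1$.

From any internal node, follow second children down to the last internal node. That node contributes such a pair $e'f$. So every internal node lies on the path from the root to one of at most $3d$ nodes. Each of these paths has $O(E^2)$ nodes, because no symbol repeats. The tree therefore has $O(dE^2)$ nodes, and we can write out its word within the stated times. ∎

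## 4. Growth in a fixed degree

Use Lemma 2 to delete the symbols that have no tree, and all rules that contain them.

For a set of trees, let $N(M)$ count its members with at most $M$ nodes. Say that the set has *order* $k$ if $N(M)=\Theta(M^k)$. Say that it has order $\infty$ if $N(M)\ge c^M$ for some $c>1$ and all large $M$. The order of a symbol, or of a rule, is that of the set of trees with it at the root.

A finite union has the largest of the orders of its parts. A rule $X\to e$ has order $0$. The order of a rule $X\to YZf$ is the sum of the orders of $Y$ and $Z$, because for $M\geq3$ its count lies between $N_Y(M/3)N_Z(M/3)$ and $N_Y(M)N_Z(M)$.

**Lemma 3.** Every symbol has an order in $\mathbb N\cup\{\infty\}$, and all the orders can be computed in time $O(E^3)$.

*Proof.* Draw an arrow from each symbol to each symbol on the right of its rules. Let $C$ be a strongly connected component. Assume inductively that we know the orders in all other components reachable from $C$.

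An *exit* is a rule for a symbol of $C$ with no symbol of $C$ on its right. Exits exist because trees are finite. Let $k$ be the largest order of an exit.

For $X,Y\in C$, a *step* from $X$ to $Y$ consists of a rule for $X$, a position on its right occupied by $Y$, and a tree for the symbol in the other position. Thus a step is a tree for $X$ with a hole for $Y$ just below the root. Every arrow within $C$ gives at least one step. Consecutive steps fit together into a tree with one hole, from which the sequence of steps can be recovered.

*Case 1: there are no steps.* Then $C$ is a single symbol and all its rules are exits. Its order is $k$.

*Case 2: two different steps start at some $X\in C$.* Extend them to sequences of steps $\alpha,\beta$ from $X$ back to $X$. Their first steps differ, so the $2^j$ products of $j$ factors $\alpha$ or $\beta$ are distinct. Fill the hole in each product with one fixed tree for $X$. Each resulting tree has $O(j)$ nodes. It arises from at most $O(j)$ products, one for each possible position of the hole. So $X$ has order $\infty$. Every symbol of $C$ leads to $X$, and so has order $\infty$ too.

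*Case 3: otherwise.* Exactly one step starts at each symbol of $C$, so the steps run round $C$ in a single cycle. A tree for $X\in C$ consists, uniquely, of some number $j\ge0$ of these forced steps followed by a tree whose root is an exit. The steps contribute $\Theta(j)$ nodes. Each exit is available for all $j$ in one residue class modulo $|C|$. Thus there are at most $M$ choices of $j$, and for each exit there are $\Omega(M)$ choices that leave room for $M/2$ further nodes. So $X$ has order $k+1$.

To tell the cases apart, we only need to know which symbols have more than one tree. These are the symbols from which one can reach, by zero or more arrows, a symbol with at least two rules. Both they and the components are found by graph search, in time linear in the number of rules. ∎

**Proof of (F).** Apply Lemma 3 to $\mathcal A_d$, and take the largest order of a surviving symbol $W(e_0,q)$ with $q$ accepting. The bijection (2) changes lengths by a bounded factor, so it preserves the order. An exponential upper bound holds for every language. ∎

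## 5. Exponential growth

We use products of conjugates, as in [1]. Let $w,w'$ be nonempty cyclically reduced equations, and let $u$ be a nonempty reduced word. The equation
$$w\,u\,w'\,u^{-1}$$
is cyclically reduced provided that the first letter of $u$ avoids two letters determined by $w$, and the last letter avoids two letters determined by $w'$.

Over an inverse-closed alphabet of at least four letters, there are at least $3^{\ell-2}$ such words $u$ of each length $\ell\ge2$. Indeed, choosing letters from left to right, there is at least one choice at each end and at least three elsewhere.

**Proof of (E).** Take the alphabet $B$ and $w=w'$. ∎

**Proof of (G).** We may assume $\mathfrak I_g\neq1$. Since $r\geq2$, we can choose $u$ over $\{h_1,\dots,h_r\}^{\pm1}$ and then insert $x^j$ after its first letter. So for $d,d'\in D_g$ and $j\ge0$, the degree $d+d'+2j$ lies in $D_g$ and has exponential growth.

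Compute some $\delta\in D_g$, odd if possible. To do so, apply Lemma 2 to $\mathcal A$ equipped with a counter modulo $2$. All degrees $2\delta+2j$ have exponential growth, and hence so do all degrees $3\delta+2j$. These include every element of $D_g$ that is at least $3\delta$. Apply (D) and (F) to the finitely many smaller degrees. ∎

## 6. The minimum degree

This section is independent of §§2–5. If $g=1$, then $x$ is an equation, so assume $g\ne1$. Put $m=r+1$.

Edges may now be crossed in both directions, and $\bar e$ denotes the reverse of $e$. A *loop* is a nonempty cyclically reduced closed path, read cyclically.

Let $G_0$ be a wedge of $m$ circles spelling $h_1,\dots,h_r,g$. Then $\pi_1G_0=H*\langle x\rangle$, and the labels give the evaluation map. For as long as possible, fold two edges $e_1,e_2$ with the same origin and label but *different* termini. (Postponing the other folds is an idea from [2].) This gives homotopy equivalences
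$$G_0\to G_1\to\dots\to G_T,\qquad T\le mL.$$

Evaluation is not injective, so $G_T$ still has two distinct edges with the same origin and label. They must have the same terminus, so they form a loop $\gamma_T$ of length $2$ and value $1$. Let $\gamma_t$ be the loop in $G_t$ in the corresponding free homotopy class. Then $\gamma_0$ is a nontrivial equation of degree at most $|\gamma_0|$. We must bound $|\gamma_0|$.

Suppose the fold $G_t\to G_{t+1}$ identifies $e_1$ and $e_2$. Call the paths $\bar e_1e_2$ and $\bar e_2e_1$ its *turns*. Let $s_t$ be the length of a shortest loop in $G_t$ that contains a turn, or $\infty$ if there is none. We show that a fold with large $s_t$ changes lengths little, and that few folds have small $s_t$. Short loops also govern the estimate in [3], where they are measured by a potential summed over all double covers.

Define a non-increasing function by $c(s)=3$ for $s\le6$, $c(s)=s/(s-4)$ for $s\ge6$, and $c(\infty)=1$.

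**Lemma 4.** $|\gamma_t|\le c(s_t)\,|\gamma_{t+1}|$.

*Proof.* Let $\gamma_t$ contain $p$ turns. Two turns cannot overlap, because each has label $a^{-1}a$, where $a$ is the label of $e_1$. They cannot be adjacent either. Indeed $e_1$ and $e_2$ have different termini, so the only turn that could follow $\bar e_ie_j$ is its reverse. Hence $p\le|\gamma_t|/3$.

Delete the turns and fold. We claim that the resulting closed path is cyclically reduced. Suppose consecutive surviving edges $f,f'$ cancel after folding. There are two possibilities.

- $f'=\bar f$, or $ff'$ is a turn. Then $f$ ends where $f'$ starts, so no turn was deleted between them. Thus $\gamma_t$ has a backtrack or an undeleted turn, which is impossible.
- $f=e_i$ and $f'=\bar e_j$ with $i\neq j$. Then the turn $\bar e_ie_j$ was deleted between them, and $\gamma_t$ contains the backtrack $e_i\bar e_i$, which is impossible.

So $|\gamma_{t+1}|=|\gamma_t|-2p$.

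If $p>0$, at least $p/2$ of the turns have the same direction. Cut $\gamma_t$ just before each of these. All the pieces begin with the same turn, so each piece is itself a loop containing a turn. Hence $|\gamma_t|\ge ps_t/2$.

Altogether, $|\gamma_{t+1}|/|\gamma_t|\ge\max(1/3,\ 1-4/s_t)$. ∎

**Lemma 5.** For each integer $s\geq1$, at most $2ms$ of the folds have $s_t\le s$.

*Proof.* Maintain a painted subgraph $P$, initially empty, and replace it by its image at each fold. Just before each fold with $s_t\le s$, paint a loop of length at most $s$ that contains a turn. That fold then identifies two painted edges, and lowers the number of painted edges by one. No fold raises this number, and each painting raises it by at most $s$. So it suffices to show that at most $2m$ paintings add an edge.

Consider $\Phi=2b_1(P)-b_0(P)$, where $b_0$ and $b_1$ are the Betti numbers. It starts at $0$. It never exceeds $2m$, because $H_1(P)$ embeds in $H_1(G_t)\cong\mathbb Z^m$.

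A fold does not lower $\Phi$. It cannot raise $b_0(P)$, and it cannot lower $b_1(P)$ because it is injective on $H_1(G_t)$.

Painting a loop $\gamma\not\subseteq P$ raises $\Phi$. If $\gamma$ is disjoint from $P$, then $b_0$ rises by one and $b_1$ by at least one. If $\gamma$ meets $P$, then $b_0$ does not rise and $b_1$ does not fall. If both were unchanged, $P\cup\gamma$ would be $P$ with trees attached at single points. A loop cannot enter such a tree, so this would force $\gamma\subseteq P$. ∎

**Proof of (I).** If $L=1$, then $G_0$ has one vertex, so $T=0$ and $|\gamma_0|=2$. Otherwise put $\ell=\lceil L/2\rceil$, so that $\ell\le2L/3$ and $T\le 2m\ell$.

By Lemma 5, the $j$-th smallest of the numbers $s_t$ is at least $\lceil j/(2m)\rceil$. So Lemma 4 gives
$$|\gamma_0|\le2\prod_{t<T}c(s_t)\le 2\Big(\prod_{s=1}^{\ell}c(s)\Big)^{2m}.$$
The inner product is $3^\ell$ for $\ell\le6$, and it telescopes to $3^6\binom{\ell}{4}/\binom64$ for $\ell\ge6$. In both cases it is at most $3\ell^4\le L^4$. Hence $d_{\min}\le|\gamma_0|\le2L^{8m}$. ∎
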